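\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\HB}{\mathrm{(B)}}
\newcommand{\HBm}{\mathrm{(B)}^{-}}
\newcommand{\HH}{\mathrm{(H)}}

\title{Strong covering without pcf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Jensen's covering theorem \cite{DJ} says that, unless $0^\sharp$ exists, each
uncountable set of ordinals is included in a constructible set of the same
size. Some applications need the covering set to be an elementary substructure
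of a given structure as well, although that structure may lie outside the inner
model. See \cite{EG} for a survey of such applications, which include the
effect of adding a single real on the size of the continuum.

\begin{definition}
Let $W$ be an inner model of ZFC, $\kappa$ a regular uncountable cardinal and
$\lambda$ an ordinal. We say that \emph{strong $\kappa$-covering holds for
structures on $\lambda$} if, given a structure $\mathcal M\in V$ in a countable
language with universe $\lambda$ and a set $z\in[\lambda]^{<\kappa}$, there is
$y\in W$ with $z\subseteq y\prec\mathcal M$ and $|y|<\kappa$.
\end{definition}

Shelah showed in \cite[XIII]{PF} and \cite[VII]{CA} that ordinary covering
implies forms of strong covering when $W$ is sufficiently like $L$. The main
theorem of his later paper \cite[\S7]{Sh580} needs much less. Besides ordinary
covering and some agreement between $W$ and $V$, it assumes a bound on pcf in
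$W$, and either square sequences in $W$ or further agreement at $\kappa^{++}$.
Its proof builds internally approachable models, shows by induction on
$\max\pcf$ that small restrictions of their characteristic functions lie in
$W$, and then passes through three intermediate covering principles.

We give a short proof of this theorem, using only elementary facts about
ordinals and the L\"owenheim--Skolem theorem. The main observation is that
ordinary covering, applied to the \emph{values} of a characteristic function,
already puts its small restrictions into $W$ (Lemma \ref{proj}). This replaces
the pcf induction. A single closure operation then replaces the intermediate
principles (Lemma \ref{hull}). The pcf bound, the squares and the assumptions
about $\kappa^{++}$ are never used, so we obtain a stronger result, Theorem
\ref{main}. Shelah's theorem is Corollary \ref{shelah}.

Several ingredients are borrowed. The notion of a $W$-filtered set and the
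contents of Section 2 come from \cite[\S2]{Sh580}. The operation
$g\mapsto\min(b\setminus g)$ in Section 3 is the projection familiar from the
construction of exact upper bounds \cite[\S2]{AM}. Recovering a set from its
characteristic function by a least counterexample argument is an idea of
Shelah's \cite[\S4]{Sh580}, and the form it takes here resembles
Todor\v{c}evi\'c's walks \cite{To}. Shioya \cite{Shioya} has given a proof of
Shelah's related theorem on the size of stationary sets (see Remark
\ref{count}); we cite that paper from memory and have not been able to compare
its text with ours. Eisworth \cite{Ei} and Golshani \cite{Go} have recently
simplified neighbouring theorems of cardinal arithmetic. No result of any of
these papers is assumed below.

Here are the three hypotheses we use, with names adapted from \cite{Sh580}.
A set is called \emph{small} if it has fewer than $\kappa$ elements.

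\medskip\noindent
$\HB$: Each small subset of $\lambda$ is included in a small subset of
$\lambda$ that belongs to $W$.

\medskip\noindent
$\HBm$: If $\tau<\lambda$ and $\cf(\tau)\le\kappa$, then $\cf_W(\tau)<\kappa^+$.

\medskip\noindent
$\HH$: Each ordinal between $\kappa$ and $\kappa^+$ is $W$-filtered
(Definition \ref{filt}).

\medskip
The argument runs as follows.
\[
\HB+\HBm+\HH
\ \xrightarrow{\ \ref{proj},\ \ref{hull},\ \ref{glue}\ }\
\begin{array}{c}\text{strong covering}\\ \text{for sequences}\end{array}
\ \xrightarrow{\ \HB,\ \ref{reduce}\ }\
\begin{array}{c}\text{strong covering}\\ \text{for structures}\end{array}
\]

As for notation, $W$, $\kappa$ and $\lambda$ stay fixed. As in \cite{Sh580},
$\kappa$ is regular and uncountable. Cardinalities, cofinalities and successors
are those of $V$ unless they carry the subscript $W$. We set $\cf(0)=0$ and
$\cf(\alpha+1)=1$. For a set of ordinals $Z$ and an ordinal $\eta$, the set
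$Z\setminus\eta$ consists of the members of $Z$ that are at least $\eta$.
Increasing sequences of sets may repeat terms.

\section{Filtrations}

We first reduce the problem to one which does not mention structures.

\begin{definition}\label{filt}
Let $X$ be a set of ordinals.
\begin{enumerate}
\item A \emph{filtration} of $X$ is an increasing continuous sequence
$\langle X_i:i<\kappa\rangle$ of small sets whose union is $X$.
\item $X$ is \emph{$W$-filtered} if it has a filtration each of whose terms is
in $W$.
\item $X$ is a \emph{$W$-union} if it is the union of an increasing sequence,
not necessarily continuous, of length $\kappa$, whose terms are small sets in
$W$.
\end{enumerate}
\end{definition}

The sequences themselves need not be in $W$. An ordinal $\rho\le\kappa$ is
$W$-filtered by the sets $\rho\cap i$, so under $\HH$ all ordinals below
$\kappa^+$ are $W$-filtered.

If $X$ is a $W$-union then $|X|\le\kappa$, and each initial segment of $X$ is a
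$W$-union. Moreover, by the regularity of $\kappa$,
\begin{equation}\label{inner}
\text{each small subset of $X$ is included in a small $a\in W$ with
$a\subseteq X$.}
\end{equation}
The assertion that all $W$-unions $X\subseteq\lambda$ are $W$-filtered is
Shelah's \emph{strong $\kappa$-covering for sequences of subsets of $\lambda$}.

\begin{lemma}\label{club}
Any two filtrations of $X$ agree on a club subset of $\kappa$. So if $X$ is
$W$-filtered, every filtration of $X$ has its terms in $W$ on a club.
\end{lemma}

\begin{proof}
Given filtrations $\vec X$ and $\vec X'$, choose $f:\kappa\to\kappa$ with
$X_i\subseteq X'_{f(i)}$ and $X'_i\subseteq X_{f(i)}$ for all $i$. By
continuity, $X_\delta=X'_\delta$ at each nonzero limit $\delta<\kappa$ closed
under $f$.
\end{proof}

\begin{lemma}\label{reduce}
Assume $\HB$. If every $W$-union $X\subseteq\lambda$ is $W$-filtered, then
strong $\kappa$-covering holds for structures on $\lambda$.
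\end{lemma}

\begin{proof}
Let $\mathcal M$ and $z$ be given. Using the L\"owenheim--Skolem theorem and
$\HB$ alternately, and taking unions at limits, choose an increasing continuous
chain $\langle x_i:i<\kappa\rangle$ of small elementary substructures of
$\mathcal M$ and sets $a_i\in W$ such that $z\subseteq x_0$ and
$x_i\subseteq a_i\subseteq x_{i+1}$. Then $\bigcup_i x_i=\bigcup_i a_i$ is a
$W$-union, and so is $W$-filtered. By Lemma \ref{club}, some $x_i$ is in $W$.
\end{proof}

\section{The projection lemma}

For a set of ordinals $Z$ we use the following version of the characteristic
function:
\[
s_Z(\beta)=\sup\{\alpha+1:\alpha\in Z\cap\beta\}.
\]
Thus $s_Z(\beta)\le\beta$, and
\begin{equation}\label{meets}
\eta<s_Z(\beta)\iff Z\cap[\eta,\beta)\neq\emptyset .
\end{equation}

\begin{lemma}\label{proj}
Assume $\HB$. If $X\subseteq\lambda$ is a $W$-union and $A\in W$ is a small
subset of $\lambda+1$, then $s_X\rest A\in W$.
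\end{lemma}

\begin{proof}
By $\HB$, adding the point $\lambda$ if necessary, there is a small set of
ordinals $b\in W$ which contains $s_X(\beta)$ for every $\beta\in A$. By
(\ref{inner}) there is a small $a\in W$ with $a\subseteq X$ which contains
$\min(X\setminus\eta)$ whenever $\eta\in b$ and $X\setminus\eta\ne\emptyset$.
We claim that
\[
s_X(\beta)=\min\bigl(b\setminus s_a(\beta)\bigr)
\qquad\text{for all }\beta\in A .
\]
This suffices, since $A$, $a$ and $b$ are in $W$.

The ordinal $s_X(\beta)$ belongs to $b$, and is at least $s_a(\beta)$ because
$a\subseteq X$. Suppose that $\eta\in b$ and $\eta<s_X(\beta)$. By
(\ref{meets}), $\min(X\setminus\eta)$ lies in $[\eta,\beta)$. It also lies in
$a$, so $\eta<s_a(\beta)$ by (\ref{meets}) again. The claim follows.
\end{proof}

\begin{remark}
This is where the proof departs from \cite{Sh580}. The pcf induction in
\cite[\S5]{Sh580} can make do with a weaker form of covering than $\HB$.
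However, $\HB$ is among the assumptions of the main theorem there, and in its
presence the induction can be skipped.
\end{remark}

\section{How to filter a $W$-union}

The idea is to generate $X$ from a single point above it, by repeatedly stepping
down along cofinal sequences taken from $W$. Lemma \ref{proj} allows $W$ to
follow any small number of these descents at once.

\begin{lemma}\label{hull}
Assume $\HB$ and $\HH$. Let $\mu\le\lambda$, and let $X\subseteq\mu$ be a
$W$-union such that $\cf_W(s_X(\beta))<\kappa^+$ for all $\beta\le\mu$. Then
$X$ is $W$-filtered.
\end{lemma}

\begin{proof}
Write $s=s_X$ and $X^*=X\cup\{\mu\}$. In $W$, choose a sequence
$\langle c_\tau:\tau\le\lambda\rangle$ of maps $c_\tau:\cf_W(\tau)\to\tau$ such
that each ordinal below $\tau$ is less than or equal to some value of $c_\tau$.
As $|X^*|\le\kappa$, there is $\gamma<\kappa^+$ such that
$\dom(c_{s(\beta)})\subseteq\gamma$ for all $\beta\in X^*$.

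For $\beta\in X^*$ and $\xi\in\dom(c_{s(\beta)})$, put
\[
F(\beta,\xi)=\min\bigl(X^*\setminus c_{s(\beta)}(\xi)\bigr).
\]
Since $c_{s(\beta)}(\xi)<s(\beta)$, it follows from (\ref{meets}) that
$F(\beta,\xi)\in X\cap\beta$. For $e\subseteq\gamma$, let $Y(e)\subseteq X^*$
be the closure of $\{\mu\}$ under the partial maps $F(\cdot,\xi)$ with
$\xi\in e$. Each of its points is reached from $\mu$ using a finite sequence of
members of $e$.

\medskip\noindent
\textbf{Claim 1.} $Y(\gamma)=X^*$.

\smallskip
Let $\alpha\in X$ and $\beta=\min(Y(\gamma)\setminus\alpha)$, which exists
because $\mu\in Y(\gamma)$. Suppose that $\alpha<\beta$. Then
$\alpha<s(\beta)$, so for some $\xi<\gamma$ we have
\[
\alpha\le c_{s(\beta)}(\xi)\le F(\beta,\xi)<\beta .
\]
But $F(\beta,\xi)\in Y(\gamma)$, contrary to the choice of $\beta$. Hence
$\alpha=\beta\in Y(\gamma)$.

\medskip\noindent
\textbf{Claim 2.} If $e\subseteq\gamma$ is small and in $W$, then $Y(e)$ is
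small and in $W$.

\smallskip
We have $|Y(e)|\le|e|+\aleph_0<\kappa$. By (\ref{inner}) there is a small
$A\in W$ with $Y(e)\subseteq A\subseteq X^*$. Lemma \ref{proj} gives
$s\rest A\in W$, so $W$ contains the function
\[
F'(\beta,\xi)=\min\bigl(A\setminus c_{s(\beta)}(\xi)\bigr)
\qquad\bigl(\beta\in A,\ \xi\in\dom(c_{s(\beta)})\bigr).
\]
If $\beta\in Y(e)$ and $\xi\in e\cap\dom(c_{s(\beta)})$, then the minimum over
$X^*$ which defines $F(\beta,\xi)$ is attained in $Y(e)\subseteq A$. Therefore
$F'(\beta,\xi)=F(\beta,\xi)$. By induction on the number of steps, $Y(e)$ is
also the closure of $\{\mu\}$ under the maps $F'(\cdot,\xi)$ with $\xi\in e$.
That closure can be computed in $W$.

\medskip
Now use $\HH$ to fix a filtration $\langle e_i:i<\kappa\rangle$ of $\gamma$ by
sets in $W$. The operation $Y$ is monotone, and it commutes with unions of
nonempty chains because each point uses only finitely many $\xi$. By the two
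claims, $\langle Y(e_i)\setminus\{\mu\}:i<\kappa\rangle$ is a filtration of $X$
by sets in $W$.
\end{proof}

If $\HBm$ were assumed for $\tau=\lambda$ too, Lemma \ref{hull} with
$\mu=\lambda$ would complete the proof. Shelah's theorem as stated does not
assume this, and the next lemma deals with the remaining case.

\begin{lemma}\label{glue}
Assume $\HH$ and $\cf(\lambda)\ge\kappa$. Let $X\subseteq\lambda$ have size at
most $\kappa$. If $X\cap\mu$ is $W$-filtered for every $\mu<\lambda$, then so
is $X$.
\end{lemma}

\begin{proof}
Let $\pi$ be the order isomorphism from $X$ onto an ordinal $\rho<\kappa^+$,
and let $\langle e_i:i<\kappa\rangle$ be a filtration of $\rho$ by sets in $W$.
The sets $X_i=\pi^{-1}[e_i]$ form a filtration of $X$. We show that each $X_i$
is in $W$.

Choose $\mu<\lambda$ with $X_i\subseteq\mu$. Lemma \ref{club}, applied to
$X\cap\mu$, gives $j\ge i$ such that $y=X_j\cap\mu$ is in $W$. Now $\pi\rest y$
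is the unique order isomorphism from $y$ onto an initial segment of $e_j$. Both
$y$ and $e_j$ are in $W$, so $\pi\rest y\in W$. Hence
$X_i=\{\alpha\in y:\pi(\alpha)\in e_i\}\in W$.
\end{proof}

\section{Conclusion}

It remains to put the lemmas together.

\begin{theorem}\label{main}
Let $W$ be an inner model of ZFC, $\kappa$ a regular uncountable cardinal and
$\lambda$ an ordinal. Assume $\HB$, $\HBm$ and $\HH$. Then every $W$-union
$X\subseteq\lambda$ is $W$-filtered, and strong $\kappa$-covering holds for
structures on $\lambda$.
\end{theorem}

\begin{proof}
Let $X\subseteq\lambda$ be a $W$-union. As $|X|\le\kappa$, every value of $s_X$
has cofinality at most $\kappa$. By $\HBm$, the values below $\lambda$ have
$W$-cofinality less than $\kappa^+$.

Suppose that $\cf(\lambda)<\kappa$. Covering a small cofinal subset of
$\lambda$ by $\HB$, we get $\cf_W(\lambda)<\kappa$. So Lemma \ref{hull} applies
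to $X$ with $\mu=\lambda$.

Suppose that $\cf(\lambda)\ge\kappa$. For $\beta\le\mu<\lambda$ we have
$s_{X\cap\mu}(\beta)=s_X(\beta)<\lambda$. So Lemma \ref{hull} applies to
$X\cap\mu$ for each $\mu<\lambda$, and then Lemma \ref{glue} applies to $X$.

In both cases $X$ is $W$-filtered. The last assertion follows by Lemma
\ref{reduce}.
\end{proof}

\begin{corollary}[Shelah {\cite[\S7]{Sh580}}]\label{shelah}
Let $W$ be an inner model of ZFC, $\kappa$ a regular uncountable cardinal and
$\lambda>\kappa$ a cardinal of $W$. Make the following assumptions.
\begin{enumerate}
\item $\HH$.
\item Some $\mathcal P\in W$, which in $W$ is a subset of $[\lambda]^{<\kappa}$
of size $\lambda$, is cofinal in the $[\lambda]^{<\kappa}$ of $V$.
\item In $W$, $\max\pcf(\mathfrak a)\le\lambda$ for each set $\mathfrak a$ of
fewer than $\kappa$ regular cardinals from $[\kappa^+,\lambda)$.
\item For all $\tau<\lambda$, $\cf_W(\tau)\ge\kappa^+$ implies
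$\cf(\tau)\ge\kappa^+$. In addition, either
\begin{enumerate}
\item in $W$, each regular cardinal in $(\kappa^+_V,\lambda]$ carries a square
sequence on its points of cofinality below $\kappa^+_V$; or
\item $W$ computes $\kappa^+$ and $\kappa^{++}$ correctly, and for all
$\tau<\lambda$, $\cf_W(\tau)\ge\kappa^{++}$ implies $\cf(\tau)\ge\kappa^{++}$.
\end{enumerate}
\end{enumerate}
Then strong $\kappa$-covering holds for structures on $\lambda$.
\end{corollary}

\begin{proof}
The members of $\mathcal P$ are small sets in $W$, so assumption 2 gives $\HB$.
The first sentence of assumption 4 is $\HBm$. Apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof makes no use of the size of $\mathcal P$, of assumption 3, or of
either alternative 4(a) or 4(b). On the other hand, $\HH$ is necessary for the
first conclusion of Theorem \ref{main} when $\lambda\ge\kappa^+$, since $\HB$
then makes every ordinal below $\kappa^+$ a $W$-union. We do not know whether
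$\HBm$ can be omitted.
\end{remark}

\begin{remark}\label{count}
The same argument gives a proof without pcf of another theorem of Shelah's (see
\cite{Shioya}): if $\lambda>\kappa$ is a cardinal and $\mathcal P$ is cofinal
in $[\lambda]^{<\kappa}$, then $[\lambda]^{<\kappa}$ has a stationary subset of
size at most $|\mathcal P|$.

Take $W=V$, and fix in advance the maps $c_\tau$ and one filtration
$\langle e^\gamma_i:i<\kappa\rangle$ of each $\gamma<\kappa^+$. Given a club
$C\subseteq[\lambda]^{<\kappa}$, build $X$ as in Lemma \ref{reduce}, with
$x_i\in C$ and $a_i\in\mathcal P$. Lemma \ref{hull} with $\mu=\lambda$ and
Lemma \ref{club} show that some $Y(e^\gamma_i)\setminus\{\lambda\}$ is in $C$.
This set is determined by $\gamma$, $i$, the set $A$ of Claim 2, and the sets
$a$ and $b$ of Lemma \ref{proj}. Apart from the point $\lambda$, these three
sets can be taken from $\mathcal P$. So as $C$ varies, at most
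$\kappa^+\cdot|\mathcal P|^3=|\mathcal P|$ sets arise, and together they meet
every club.
\end{remark}

\end{document}
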